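\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eref}[1]{(\ref{e.#1})}
\newcommand{\tref}[1]{Theorem \ref{t.#1}}
\newcommand{\lref}[1]{Lemma \ref{l.#1}}
\newcommand{\sref}[1]{Section \ref{s.#1}}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\operatorname{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Faceted scaling limits without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the lattice free boundary problem of Feldman and Smart, whose scaling limit was known for convex data and, in the plane, for strongly star-shaped data.  In every dimension, we prove that the limit exists for star-shaped data, with error $O(h^{-1/(d+2)})$ at scale $h$.  For inner regular data of arbitrary shape, it exists for all but countably many values of the pinning threshold.  The limit has a facet in every rational direction whenever the data is bounded.  The proof passes supersolutions back and forth between the lattice and the continuum.  It avoids the strict comparison principle used in the plane, which we show is false in dimension three.
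\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Feldman and Smart \cite{FS} studied a model on $\Z^d$ for a liquid drop spreading over a patterned surface.  At large scales it is governed by a Bernoulli problem whose free boundary condition $H(\nabla u) = 1$ is discontinuous at every slope satisfying a Diophantine relation.  The discontinuities create facets.  They also make it hard to identify the limit, and in dimensions $d \geq 3$ this was done only for convex data.

In this paper we remove the convexity hypothesis in all dimensions.  Our argument is quantitative and gives an algebraic rate of convergence.  To our knowledge no rate was previously available, even for a disc in the plane.

\subsection{The discrete problem and its limit}

Throughout, $d \geq 2$ and $W \subseteq \R^d$ is an open set with non-empty compact boundary, so that either $W$ or its complement is bounded.  As in \cite[Sections 3 and 4]{FS}, we assume $W$ is \emph{inner regular}: there is an $r_0 > 0$ such that every point of $\partial W$ lies on the boundary of a ball of radius $r_0$ contained in $W$.  We write $L$ for the Laplacian on $\R^d$ and $\Delta U(x) = \sum_{|y-x|=1} (U(y) - U(x))$ for the Laplacian on $\Z^d$.

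Given a scale $h > 1$ and a threshold $\lambda > 0$, we call $U : \Z^d \to \R$ a \emph{lattice $\lambda$-supersolution} if
\begin{equation}
  \label{e.fde}
  U \geq h \id_{hW} \quad \mbox{and} \quad \Delta U \leq \lambda \id_{\{ U = 0 \}}.
\end{equation}
Let $u_{h,\lambda}$ be the least such function, and set
\begin{equation*}
  \bar u_{h,\lambda}(x) = h^{-1} u_{h,\lambda}(hx) \quad \mbox{for } x \in h^{-1} \Z^d.
\end{equation*}
The problem of \cite{FS} is the case $\lambda = 1$.  Changing $\lambda$ amounts to dilating the data, since $\lambda^{-1} u_{h,\lambda}$ is the least lattice $1$-supersolution for the set $\lambda W$ at scale $h/\lambda$.

The candidate for the limit is the least viscosity supersolution $u_\lambda$ of
\begin{equation}
  \label{e.pde}
  \begin{cases}
    L u = 0 & \mbox{in } \{ u > 0 \} \setminus \overline W \\
    H(\nabla u) = \lambda & \mbox{on } \partial \{ u > 0 \} \\
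    u = 1 & \mbox{on } \overline W,
  \end{cases}
\end{equation}
where $H$ is the Hamiltonian of \cite{FS}.  The definitions of $H$ and $u_\lambda$ are recalled in \sref{hamiltonian} and \sref{least}.

\subsection{Main results}

We begin with data that is star-shaped, in the sense that $tW \subseteq W$ for $0 < t \leq 1$.

\begin{theorem}
  \label{t.star}
  Suppose $W$ is bounded and star-shaped, $\lambda > 0$, and $\Omega = \{ u_\lambda > 0 \}$.  There is a $C = C(d,W,\lambda)$ such that, for $h \geq C$ and $\ep = C h^{-1/(d+2)}$,
  \begin{equation*}
    \sup_{h^{-1} \Z^d} |\bar u_{h,\lambda} - u_\lambda| \leq \ep
  \end{equation*}
  and
  \begin{equation*}
    (1-\ep) \Omega \cap h^{-1} \Z^d \subseteq \{ \bar u_{h,\lambda} > 0 \} \subseteq (1+\ep) \Omega.
  \end{equation*}
\end{theorem}

This is a consequence of the next result, which assumes nothing about the shape of $W$.  It says that discretizing has no more effect than slightly changing the threshold.

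\begin{theorem}
  \label{t.general}
  Let $W$ be any inner regular open set with non-empty compact boundary.
  \begin{enumerate}
  \item[$(i)$] For every compact interval $I \subseteq (0,\infty)$ there is a $C = C(d,W,I)$ such that, for $\lambda \in I$, $h \geq C$, and $\ep = C h^{-1/(d+2)}$,
    \begin{equation*}
      u_{\lambda + \ep} - C h^{-1} \leq \bar u_{h,\lambda} \leq u_{\lambda - \ep} + C h^{-1} \quad \mbox{on } h^{-1} \Z^d
    \end{equation*}
    and
    \begin{equation*}
      \{ u_{\lambda + \ep} > 0 \} \cap h^{-1} \Z^d \subseteq \{ \bar u_{h,\lambda} > 0 \} \subseteq \{ u_{\lambda - \ep} > 0 \}.
    \end{equation*}
  \item[$(ii)$] There is a countable, possibly empty, set $E \subseteq (0,\infty)$ with the following property.  If $\lambda \notin E$ and $\lambda_h \to \lambda$, then $\bar u_{h,\lambda_h} \to u_\lambda$ uniformly as $h \to \infty$.  If $\lambda \in E$, then there are two choices of $\lambda_h \to \lambda$ that produce different limits.
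  \end{enumerate}
\end{theorem}

In particular, the problem with threshold $1$ has a scaling limit for all but countably many dilates of any $W$.  Facets do not require convexity either.

\begin{theorem}
  \label{t.facets}
  Suppose $W$ is bounded, $\lambda > 0$, and $\Omega = \{ u_\lambda > 0 \}$.  For every $p \in \Z^d \setminus \{ 0 \}$, the set of points of $\overline \Omega$ that minimize $x \mapsto p \cdot x$ contains a $(d-1)$-dimensional ball.
\end{theorem}

The planar theorem of \cite{FS} rests on a local strict comparison principle \cite[Section 5.2]{FS}.  This is the one ingredient of that proof which was missing for $d \geq 3$.  Our last result shows that it cannot be supplied.  The terminology is that of \cite{FS} and is recalled in \sref{failure}.

\begin{theorem}
  \label{t.failure}
  Let $d = 3$ and $\lambda = 1$.  There are a bounded open $G \subseteq \R^3$, a $\tau \in (0,1)$, a supersolution $u$ in $G$ with $\{ u > 0 \}$ outer regular, and a subsolution $v$ in $G$ with $\{ v > 0 \}$ inner regular, such that $\tau u$ touches $v$ from above in $G \cap \overline{\{ v > 0 \}}$.
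\end{theorem}

Three questions remain.  We do not know whether $\bar u_{h,\lambda}$ converges for a fixed $\lambda \in E$, and we make no claim that the exponent $1/(d+2)$ is sharp.  Also, we characterize the limit as the least supersolution of \eref{pde}.  Since \tref{failure} is local, it does not decide whether \eref{pde} can have other viscosity solutions for star-shaped $W$.

\subsection{Earlier work}

The lattice model originates in the boundary sandpile of Aleksanyan-Shahgholian \cite{AS}.  Feldman-Smart \cite{FS} computed $H$ and proved convergence, without a rate, for convex data in any dimension and for strongly star-shaped data when $d = 2$.  They proved \tref{facets} for convex $W$.  For general data they showed that subsequential limits are supersolutions and satisfy a modified subsolution condition.

Pinning for the Alt-Caffarelli energy with a periodic coefficient was studied by Caffarelli-Lee \cite{CL}.  Feldman \cite{F} later obtained limit shapes for that model, again for convex data.  Feldman-Po\v{z}\'ar \cite{FP} gave a new proof of the convex comparison principle by approximating the anisotropy monotonically.  Feldman-Huang \cite{FH} proved a comparison principle for a degenerate Neumann problem that arises in the flat asymptotics of a Bernoulli problem with discontinuous anisotropy.  None of these works identifies the limit of \eref{fde} for non-convex data when $d \geq 3$.

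\subsection{Thickening the zero set}

Both $u_{h,\lambda}$ and $u_\lambda$ are least supersolutions.  To compare them, it therefore suffices to convert each into a supersolution of the other problem, and no notion of subsolution is needed.  The obstruction is that $H(p)$ depends on exactly which lattice points lie in $\{ p \cdot x \leq 0 \}$, while the lattice points in a curved set need not form a half-space even locally.

We add to the zero set a large ball and the zonotope generated by all lattice vectors of length at most about $r$.  \lref{normal} shows that, within distance $r$ of any lattice boundary point, the enlarged set contains an exact lattice half-space.  Moreover, the normal of this half-space is a normal of the \emph{original} free boundary, at a point where the supersolution condition can be tested.  The zonotope has diameter $O(r^{d+1})$ and the truncation at distance $r$ costs $O(r^{-1})$.  Balancing $r^{d+1}/h$ against $r^{-1}$ gives our rate.

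Several ideas are borrowed.  Thickening by balls is standard in free boundary theory \cite{CS}.  Thickening by a lattice ball with added flat pieces is used in \cite[Sections 5.4 and 5.5]{FS} to discretize smooth test functions whose gradients lie in a fixed subspace.  The point of the zonotope is that it handles arbitrary closed sets.  The proof of \lref{normal} is modeled on the multidirectional mean value inequality of Clarke-Ledyaev \cite{ClL}.  The example in \tref{failure} is built on the four-point configuration from the theory of separately convex functions, see Tartar \cite{T}.

\subsection{Outline}

\sref{hamiltonian} lists the facts about $H$ that we quote from \cite{FS}.  \sref{least} contains basic estimates for the two least supersolutions.  The zonotope appears in \sref{scaling}, where we prove \tref{star} and \tref{general}.  We prove \tref{facets} in \sref{facets} and \tref{failure} in \sref{failure}.

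Thresholds always range over a fixed compact interval $I \subseteq (0,\infty)$.  The letter $C$ stands for a positive constant that depends only on $d$, $W$, and $I$ and may change from line to line.  We always assume that $h$ is larger than such a constant.

\section{The Hamiltonian}
\label{s.hamiltonian}

\subsection{Half-space solutions}

The following facts are from \cite[Section 2.1]{FS}.  For $p \in \R^d \setminus \{ 0 \}$ there is a unique $v_p : \Z^d \to \R$ that vanishes on $\{ p \cdot x \leq 0 \}$, satisfies $\Delta v_p = 0$ on $\{ p \cdot x > 0 \}$, and obeys
\begin{equation}
  \label{e.barriers}
  (p \cdot x)^+ \leq v_p(x) \leq (p \cdot x)^+ + |p|.
\end{equation}
The Hamiltonian is defined by $H(0) = 0$ and
\begin{equation*}
  H(p) = \Delta v_p(0) = \sum_{|z| = 1} v_p(z).
\end{equation*}
It is positively $1$-homogeneous, lower semicontinuous, and $C^{-1} |p| \leq H(p) \leq C |p|$.

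We compare with $v_p$ by means of the next lemma, a variant of the half-ball estimate in the same section of \cite{FS}.

\begin{lemma}
  \label{l.halfball}
  Let $|\nu| = 1$, $r \geq 2$, $M \geq 0$, and $D = \{ z \in \Z^d : \nu \cdot z > 0, \ |z| < r \}$.  Suppose $F : \Z^d \cap \overline B_{r+1} \to (-\infty,M]$ satisfies $\Delta F \geq 0$ in $D$ and $F \leq 0$ on $\{ \nu \cdot z \leq 0 \}$.  Then $\sum_{|z|=1} F(z) \leq C M / r$.
\end{lemma}

\begin{proof}
  The polynomial $Q(z) = r^{-2} (|z|^2 - d (\nu \cdot z)^2) + 2 d r^{-1} (\nu \cdot z + 2)$ satisfies $\Delta Q = 0$, and $Q(z) \geq r^{-2} |z|^2$ when $-1 \leq \nu \cdot z \leq r+1$.  A neighbor of $D$ that lies outside $D$ has $\nu \cdot z \leq 0$ or $|z| \geq r$, so $F \leq MQ$ at such points.  Hence $F \leq MQ$ in $D$.  Finally, $Q(z) \leq C/r$ when $|z| = 1$.
\end{proof}

\subsection{Fine structure}

The material of this subsection is used only in \sref{facets} and \sref{failure}.  It is shown in \cite[Sections 2.2 and 2.3]{FS} that
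\begin{equation}
  \label{e.formula}
  H(p)^2 = 2d |p|^2 \exp \Big( \sum_{q \in \Z^d : \, p \cdot q = 0} \hat S(q) \Big) \quad \mbox{for } p \neq 0,
\end{equation}
where $\hat S(q)$ are the Fourier coefficients of $S(\theta) = \log (1 - \frac1d \sum_j \cos \theta_j)$, and that $|\hat S(q)| \leq C (1+|q|)^{-d} \log(2+|q|)$.  (The sign in $S$ is the one in the integral formula from which \eref{formula} is derived there.)  Expanding the logarithm shows that $\hat S(q) < 0$ for all $q$.  Put $m_0 = (2d \exp \hat S(0))^{1/2}$.  We need three consequences.
\begin{enumerate}
\item[(H1)] If the unit vector $\nu$ is parallel to an element of $\Z^d \setminus \{ 0 \}$, then $\liminf H(n) > H(\nu)$ as $n \to \nu$ through unit vectors $n \neq \nu$.
\item[(H2)] There is an $m_1 < m_0$ such that $H(p) \leq m_1 |p|$ whenever some coordinate of $p$ vanishes.
\item[(H3)] For every $m < m_0$ there is a finite $\mathcal F \subseteq \Z^d \setminus \{ 0 \}$ such that $H(p) \geq m |p|$ unless $p$ is orthogonal to an element of $\mathcal F$.
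\end{enumerate}
Property (H1) is contained in \cite[Section 2.4]{FS}.  Property (H2) holds because $\hat S(e_j) < 0$.  For (H3), note that a hyperplane contains at most $C t^{d-1}$ points of $\Z^d \cap B_t$ for $t \geq 1$.  The terms with $|q| > R$ in \eref{formula} therefore sum to $O(R^{-1} \log R)$, uniformly in $p$.

\section{Least Supersolutions}
\label{s.least}

The existence and Lipschitz bounds below are of a standard type and appear, for bounded $W$ and $\lambda = 1$, in \cite[Sections 3.2 and 4.2]{FS}.  We give short proofs in our setting.

\subsection{The continuum problem}

\begin{definition}
  A \emph{$\lambda$-supersolution} is a lower semicontinuous $u : \R^d \to \R$ with $u \geq \id_{\overline W}$ and the following property.  If $x \notin \overline W$ and $\varphi$ is smooth with $\varphi \leq u$ near $x$ and $\varphi(x) = u(x)$, then either $L \varphi(x) \leq 0$, or $u(x) = 0$ and $H(\nabla \varphi(x)) \leq \lambda$.
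\end{definition}

The last property is equivalent to the following pair of conditions: $u$ is superharmonic in $\{ u > 0 \} \setminus \overline W$, and
\begin{equation}
  \label{e.slope}
  H(\nabla \varphi(x)) \leq \lambda \quad \mbox{whenever $\varphi$ touches $u$ from below at a zero $x$ of $u$.}
\end{equation}
Indeed, to obtain \eref{slope} when $\nabla \varphi(x) \neq 0$, test with $(1-\delta) \varphi + M \varphi^2$ for $M$ large and send $\delta \to 0$.  The minimum of two $\lambda$-supersolutions is a $\lambda$-supersolution.

We use \eref{slope} through the next estimate, which is invariant under the rescaling $u \mapsto h u(\cdot/h)$.

\begin{lemma}
  \label{l.innerball}
  Suppose the $\lambda$-supersolution $u$ is harmonic in $B_R(x)$ and vanishes at $y = x - R \nu$, where $|\nu| = 1$.  Then
  \begin{equation*}
    u(y + t \nu) \leq \frac{\lambda t}{H(\nu)} \Big( 1 - \frac tR \Big)^{-d/2} \quad \mbox{for } 0 \leq t < R.
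  \end{equation*}
\end{lemma}

\begin{proof}
  Since $u \geq 0$, there is a finite measure $\mu \geq 0$ on $\partial B_R(x)$ such that
  \begin{equation*}
    u(z) = (R^2 - |z-x|^2) \int |z - \zeta|^{-d} \,d\mu(\zeta) \quad \mbox{for } z \in B_R(x).
  \end{equation*}
  Let $J = \int |y - \zeta|^{-d} \,d\mu(\zeta) \in [0,\infty]$.  If $0 \leq J' < J$, then Fatou's lemma shows that $J' (R^2 - |z-x|^2)$ touches $u$ from below at $y$.  Thus $2 R J H(\nu) \leq \lambda$ by \eref{slope}.  For $z = y + t \nu$ we have $R^2 - |z-x|^2 \leq 2Rt$ and $|z - \zeta|^2 = t^2 + (1 - t/R) |y - \zeta|^2$, and the lemma follows.
\end{proof}

In the next two proofs we use the barrier $\psi(x) = 2 (a/|x|)^d - 1$.  It satisfies $L \psi > 0$ away from the origin, equals $1$ on $\partial B_a$, and is negative outside $B_{2a}$.  We fix $a \in (0,r_0]$ so small that $H(\nabla \psi) > \lambda$ and $\max_j |\partial_j \psi| > 2 \lambda$ on $\overline B_{2a} \setminus \{ 0 \}$ for all $\lambda \in I$.

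\begin{lemma}
  \label{l.continuum}
  There is a least $\lambda$-supersolution $u_\lambda$.  It takes values in $[0,1]$, is harmonic in $\{ u_\lambda > 0 \} \setminus \overline W$, is $C$-Lipschitz, and is constant outside $B_C$.  The constant value is $0$ if $W$ is bounded and $1$ otherwise.
\end{lemma}

\begin{proof}
  The constant $1$ is a supersolution.  If $W$ is bounded, then so are $\lambda (C \pm x_j)^+$, because $H(\pm e_j) = 1$.

  Let $u$ be any supersolution and let $B_a(z) \subseteq W$.  If $\psi(\cdot - z) - u$ had a positive supremum on $\R^d \setminus B_a(z)$, it would be attained at a point of $B_{2a}(z) \setminus \overline W$, and the supersolution property would fail there.  So $u \geq \psi(\cdot - z)$ outside $B_a(z)$, and inner regularity gives
  \begin{equation}
    \label{e.lower}
    u \geq 1 - C \dist(\cdot, W).
  \end{equation}

  Let $u_\lambda$ be the lower semicontinuous envelope of the infimum of all supersolutions.  It satisfies \eref{lower}.  Since $H$ is lower semicontinuous, the usual stability argument shows that it is a supersolution.  By minimality and harmonic replacement in small balls, it is harmonic in $\{ u_\lambda > 0 \} \setminus \overline W$.

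  For $x$ in this set, let $R$ be the distance from $x$ to $\{ u_\lambda = 0 \} \cup \overline W$.  If a nearest point is a zero, then \lref{innerball} with $t = R/2$ and the Harnack inequality give $u_\lambda(x) \leq CR$.  Otherwise $1 - u_\lambda(x) \leq CR$ by \eref{lower}.  The gradient estimate for non-negative harmonic functions gives $|\nabla u_\lambda(x)| \leq C$ in both cases.  The sets $\{ u_\lambda = 0 \}$ and $\overline W$ are at distance at least $C^{-1}$ by \eref{lower}, so the same bounds show that $u_\lambda$ is continuous.
\end{proof}

For bounded $W$, supersolutions in \cite{FS} are also required to have compact support.  By \lref{continuum}, this does not change the least one.

\subsection{The lattice problem}

\begin{lemma}
  \label{l.lattice}
  There is a least lattice $\lambda$-supersolution $U = u_{h,\lambda}$.  It takes values in $[0,h]$, satisfies $\Delta U = 0$ in $\{ U > 0 \} \setminus hW$, is $C$-Lipschitz, and obeys
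  \begin{equation}
    \label{e.latticelower}
    U \geq h - C - C \dist(\cdot, hW).
  \end{equation}
  Outside $B_{Ch}$ it equals $0$ if $W$ is bounded and $h$ otherwise.
\end{lemma}

\begin{proof}
  The constant $h$ satisfies \eref{fde}.  If $W$ is bounded, then so do $\lambda (N \pm x_j)^+$ for integers $N \geq Ch$.  The inequalities \eref{fde} are preserved by pointwise infima, so $U$ exists.  If $\Delta U(x) < 0$ at a point of $\{ U > 0 \} \setminus hW$, we could lower $U(x)$.

  Let $B_a(z) \subseteq W$ and $\psi_h(x) = h \psi(x/h - z) - C$, with $C$ chosen so that $\psi_h \leq h$ on $A = \{ x \in \Z^d : |x - hz| \geq ha - 1 \}$.  Suppose $\psi_h - U$ has a positive maximum over $A$ at $x$.  Then $x \notin hW$ and $ha \leq |x - hz| \leq 2ha$, so $U(y) - U(x) \geq \psi_h(y) - \psi_h(x)$ for every neighbor $y$ of $x$.  Since $h$ is large, $\Delta U(x) \geq \Delta \psi_h(x) > 0$.  This forces $U(x) = 0$, and then $\Delta U(x) \geq \max_y (\psi_h(y) - \psi_h(x)) > \lambda$, which is impossible.  Thus $U \geq \psi_h$ on $A$, and \eref{latticelower} follows.

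  The function $U(x + e_j) - U(x)$ is harmonic on the finite set where both $x$ and $x + e_j$ lie in $\{ U > 0 \} \setminus hW$.  Elsewhere its absolute value is at most $C$, by \eref{fde} and \eref{latticelower}.  The maximum principle gives the Lipschitz bound.
\end{proof}

\subsection{Harmonic approximation}

Away from the boundaries, we can exchange $L$ and $\Delta$ at a cost of $O(1)$.  From now on, a function $U$ on $\Z^d$ is extended to $\R^d$ by multilinear interpolation,
\begin{equation*}
  U(x) = \sum_{z \in \Z^d} U(z) \chi(x - z), \quad \mbox{where } \chi(x) = \prod_j (1 - |x_j|)^+.
\end{equation*}

\begin{lemma}
  \label{l.approximation}
  Let $a \in \R^d$.
  \begin{enumerate}
  \item[$(i)$] Let $w = h u_\lambda(\cdot/h)$ and $K = \{ w = 0 \}$.  There is a $V : \Z^d \to \R$ with $|V - w(\cdot + a)| \leq C$ on $\Z^d$ and $\Delta V(x) = 0$ whenever $\dist(x + a, K \cup h \overline W) > \sqrt d$.
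  \item[$(ii)$] Let $U = u_{h,\lambda}$ and $K = \{ x \in \Z^d : U(x) = 0 \}$.  There is a $v \in C(\R^d)$ with $|v - U(\cdot + a)| \leq C$ that is harmonic where $\dist(x + a, K \cup h \overline W) > \sqrt d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Phi$ be the fundamental solution, $L \Phi = \delta_0$.  By the asymptotics of the Green's function and potential kernel of simple random walk \cite[Theorems 4.3.1 and 4.4.4]{LL}, there is a $g : \Z^d \to \R$ with $\Delta g = \id_{\{ 0 \}}$ and $|g(x) - \Phi(x)| \leq C |x|^{-d}$ on $\Z^d \setminus \{ 0 \}$.  Since $|D^2 \Phi(x)| \leq C |x|^{-d}$, the interpolation of $g$ satisfies
  \begin{equation}
    \label{e.green}
    |g(x) - \Phi(x)| \leq C \min \{ |x|^{-d}, |x|^{3/2 - d} \} \quad \mbox{for } x \in \R^d \setminus \{ 0 \}.
  \end{equation}

  Consider $(i)$.  The function $w$ is subharmonic off $h \overline W$ and superharmonic off $K$, and these sets are at distance at least $h/C$.  So $\mu = L w(\cdot + a)$ is a signed measure that has a single sign in each ball of radius $h/C$.  Testing with a cutoff function and using the Lipschitz bound, we get
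  \begin{equation}
    \label{e.mass}
    |\mu|(B_t(x)) \leq C t^{d-1}
  \end{equation}
  for all $x$ and $t \leq h/C$.  As $\mu$ is supported in a ball of radius $Ch$, a covering argument gives \eref{mass} for all $t > 0$.  If $w_\infty$ is the value of $w$ near infinity, then $w(\cdot + a) = w_\infty + \Phi * \mu$.  Let $V = w_\infty + g * \mu$.  On $\Z^d$ we have $\Delta V = \chi * \mu$, which vanishes at the required points.  Summing \eref{green} against \eref{mass} over dyadic annuli gives $|(g - \Phi) * \mu| \leq C$.

  For $(ii)$ we may take $a = 0$.  The same argument, with summation by parts, gives $\sum_{z \in \Z^d \cap B_t(x)} |\Delta U(z)| \leq C t^{d-1}$ for $t \geq 1$.  We have $U = U_\infty + \sum_z \Delta U(z) g(\cdot - z)$.  Define $v$ by replacing $g$ in this formula with $\max \{ \Phi, \Phi(e_1) \}$, which is harmonic outside $\overline B_1$ and differs from $g$ by at most $C (1 + |x|)^{-d}$.
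\end{proof}

\section{Scaling Limit}
\label{s.scaling}

\subsection{A lattice zonotope}

Throughout this section,
\begin{equation*}
  r = h^{1/(d+2)}, \qquad \rho = r^2, \qquad \Xi = \{ \xi \in \Z^d : 0 < |\xi| \leq r + 1 \},
\end{equation*}
and
\begin{equation*}
  Z = \Big\{ \sum_{\xi \in \Xi} t_\xi \xi : t \in [0,1]^\Xi \Big\}, \qquad P = Z + \overline B_\rho.
\end{equation*}
The sets $Z$ and $P$ are compact, convex, and symmetric about the origin, and
\begin{equation}
  \label{e.size}
  |a| \leq C r^{d+1} = C h / r \quad \mbox{for } a \in P.
\end{equation}
In particular, if $K$ is either of the zero sets in \lref{approximation}, then $K + P$ is at distance at least $h/C$ from $hW$.  All the local arguments below take place within distance $C \rho$ of $K + P$, and so stay away from $h \overline W$.

The following lemma is the heart of the paper.

\begin{lemma}
  \label{l.normal}
  Suppose $K \subseteq \R^d$ is closed, $x \in K + P$, and $x + e \notin K + P$ for some unit vector $e \in \Z^d$.  There are $x' \in x + Z$ and $y \in K$ such that
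  \begin{equation*}
    R = |x' - y| = \dist(x', K) \in [\rho - 1, \rho + 1]
  \end{equation*}
  and, with $\nu = (x' - y)/R$,
  \begin{equation*}
    x + \xi \in K + P \quad \mbox{for all } \xi \in \Xi \mbox{ with } \nu \cdot \xi \leq 0.
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $f = \dist(\cdot, K)$.  Since $Z = -Z$, a point $z$ lies in $K + P$ exactly when $\min_{z + Z} f \leq \rho$.  Let $A = \{ \xi \in \Xi : x + \xi \notin K + P \}$, which contains $e$.  Choose $\eta \in (0,1)$ such that
  \begin{equation}
    \label{e.gap}
    f > \rho + \eta \quad \mbox{on } x + \xi + Z \mbox{ for every } \xi \in A.
  \end{equation}
  Let $t \in [0,1]^\Xi$ minimize
  \begin{equation*}
    f \Big( x + \sum_{\xi \in \Xi} t_\xi \xi \Big) - \frac{\eta}{|A|} \sum_{\xi \in A} t_\xi.
  \end{equation*}
  Put $x' = x + \sum_{\xi \in \Xi} t_\xi \xi$, and let $y$ be a point of $K$ nearest to $x'$.  The minimum is at most $\rho$, so $f(x') \leq \rho + \eta$.  Since $x' + e \in x + e + Z$, we also have $f(x') \geq \rho - 1$.

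  Fix $\xi \in A$.  If $t_\xi = 1$, then $x' \in x + \xi + Z$, contrary to \eref{gap}.  We are therefore free to increase $t_\xi$, and minimality gives
  \begin{equation*}
    |x' + s \xi - y| \geq f(x' + s \xi) \geq |x' - y| + s \eta / |A|
  \end{equation*}
  for small $s > 0$.  Differentiating at $s = 0$, we find that $\nu \cdot \xi > 0$ for every $\xi \in A$.
\end{proof}

For the passage from the lattice to the continuum we need an easier companion.

\begin{lemma}
  \label{l.empty}
  Suppose $x \in K \subseteq \R^d$ and $y \in x + P$.  Suppose $\varphi$ is smooth, its restriction to $K + P$ has a local maximum at $y$, and $\nabla \varphi(y)$ is a positive multiple of the unit vector $\nu$.  Then $y - \rho \nu \in x + Z$, and $x + \xi \notin K$ for all $\xi \in \Xi$ with $\nu \cdot \xi > 0$.
\end{lemma}

\begin{proof}
  Write $y = x + \sum t_\xi \xi + b$ with $t \in [0,1]^\Xi$ and $|b| \leq \rho$.  By convexity, $y$ maximizes $z \mapsto \nu \cdot z$ on $x + P$.  Hence $b = \rho \nu$, and $t_\xi = 1$ whenever $\nu \cdot \xi > 0$.  For such a $\xi$, the segment $[y, y + \xi]$ lies in $x + \xi + P$.  Since $\varphi$ initially increases along this segment, $x + \xi \notin K$.
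\end{proof}

\subsection{From the continuum to the lattice}

\begin{lemma}
  \label{l.down}
  Let $w = h u_\lambda(\cdot/h)$.  There is a lattice $(\lambda + C/r)$-supersolution $U$ with $U \leq w + C$ on $\Z^d$ and $U = 0$ on $\Z^d \cap \{ w = 0 \}$.
\end{lemma}

\begin{proof}
  Let $K = \{ w = 0 \}$.  Define $U : \Z^d \to [0,h]$ by requiring $U = 0$ on $K + P$, $U = h$ on $hW$, and $\Delta U = 0$ at the finitely many remaining sites.  Then $\Delta U \geq 0$ off $hW$ and $\Delta U \leq 0$ off $K + P$.

  Step 1.  We show that
  \begin{equation}
    \label{e.translates}
    U(x) \leq (1 + C |a| / h) \, w(x + a) + C \quad \mbox{for } x \in \Z^d \mbox{ and } a \in P.
  \end{equation}
  Since $w$ is Lipschitz and $w \leq h$, we may assume $a \in Z + \overline B_{\rho - \sqrt d}$.  Take $V$ from \lref{approximation}$(i)$ and let $\gamma = 1 + C_1 |a| / h$.  If $\dist(x + a, K) \leq \sqrt d$, then $x \in K + P$ and $U(x) = 0$.  If $x \in hW$ or $\dist(x + a, h \overline W) \leq \sqrt d$, then $w(x + a) \geq h - C |a| - C$.  In view of \eref{size}, a suitable choice of $C_1$ gives $U(x) - \gamma V(x) \leq C$ in all of these cases.  At the finitely many other sites, $U - \gamma V$ is subharmonic.  The maximum principle gives \eref{translates}.  The case $a = 0$ is the bound $U \leq w + C$.

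  Step 2.  It remains to bound $\Delta U(x)$ at a site $x \in K + P$ that has a neighbor outside $K + P$.  Take $x', y, R, \nu$ from \lref{normal} and set $p = \lambda \nu / H(\nu)$.  We show that
  \begin{equation}
    \label{e.planeabove}
    U(x + z) \leq (p \cdot z)^+ + C \quad \mbox{for } z \in \Z^d \cap \overline B_{r+1}.
  \end{equation}
  Let $t = (\nu \cdot z)^+ \leq r + 1$.  Since $w$ is harmonic in $B_R(x')$ and $R \geq r^2 - 1$, \lref{innerball} gives
  \begin{equation*}
    w(y + t \nu) \leq (1 + C/r) |p| t.
  \end{equation*}
  The vector $(x' + z) - (y + t \nu) = (R - t) \nu + z$ has $\nu$-component in $[0,R]$ and orthogonal component of length at most $r + 1$.  Its length is thus at most $R + (r+1)^2/(2R) \leq \rho + C$.  Hence there is a $b \in \overline B_\rho$ such that $x' + z + b$ is within distance $C$ of $y + t \nu$.  Apply \eref{translates} at the site $x + z$ with $a = x' - x + b \in P$.  By \eref{size},
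  \begin{equation*}
    U(x + z) \leq (1 + C/r) (w(y + t \nu) + C) + C \leq |p| t + C,
  \end{equation*}
  which is \eref{planeabove}.

  Step 3.  Consider $F(z) = U(x + z) - v_p(z)$ on $\Z^d \cap \overline B_{r+1}$.  By \eref{planeabove} and \eref{barriers}, $F \leq C$.  By \lref{normal}, $F(z) = 0$ when $\nu \cdot z \leq 0$.  Also $\Delta F \geq 0$ on the set $D$ of \lref{halfball}.  That lemma yields
  \begin{equation*}
    \Delta U(x) = \sum_{|z| = 1} U(x + z) \leq H(p) + C/r = \lambda + C/r. \qedhere
  \end{equation*}
\end{proof}

\subsection{From the lattice to the continuum}

\begin{lemma}
  \label{l.up}
  Let $U = u_{h,\lambda}$.  There is a $(\lambda + C/r)$-supersolution $u$ such that $w = h u(\cdot/h)$ satisfies $w \leq U + C$ and $w = 0$ on $\Z^d \cap \{ U = 0 \}$.
\end{lemma}

\begin{proof}
  Let $K = \{ x \in \Z^d : U(x) = 0 \}$.  The complement of $(K + P) \cup h \overline W$ is a bounded open set with an exterior ball at each boundary point.  So there is a continuous $w : \R^d \to [0,h]$ that is harmonic in this set, vanishes on $K + P$, and equals $h$ on $h \overline W$.  We bound $w$ and then check \eref{slope}, which is scale invariant.

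  Step 1.  We have
  \begin{equation}
    \label{e.translates2}
    w(X) \leq (1 + C |a| / h) \, U(X + a) + C \quad \mbox{for } X \in \R^d \mbox{ and } a \in P.
  \end{equation}
  The proof is that of \eref{translates}.  We may assume $a \in Z + \overline B_{\rho - \sqrt d}$.  If $\dist(X + a, K) \leq \sqrt d$, then $w(X) = 0$.  If $X \in h \overline W$ or $\dist(X + a, h \overline W) \leq \sqrt d$, then $U(X + a) \geq h - C|a| - C$ by \eref{latticelower}.  On the remaining bounded open set, we apply the maximum principle to $w - \gamma v$, with $v$ from \lref{approximation}$(ii)$.  The case $a = 0$ is the bound $w \leq U + C$.

  Step 2.  Suppose $\varphi$ touches $w$ from below at a zero $y$ of $w$, and $p = \nabla \varphi(y) \neq 0$.  Let $\nu = p / |p|$.  By the strong maximum principle, $y \in x + P$ for some $x \in K$.  Since $\varphi \leq 0$ on $K + P$ near $y$, \lref{empty} shows that $x' = y - \rho \nu$ lies in $x + Z$ and that
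  \begin{equation}
    \label{e.positive}
    U(x + \xi) > 0 \quad \mbox{for } \xi \in \Xi \mbox{ with } \nu \cdot \xi > 0.
  \end{equation}
  Note that $w = 0$ on $\overline B_\rho(x')$.

  Step 3.  We show that
  \begin{equation}
    \label{e.planebelow}
    p \cdot \xi \leq U(x + \xi) + C \quad \mbox{for } \xi \in \Xi.
  \end{equation}
  We may assume $\delta = \nu \cdot \xi > 0$.  For any unit vector $\omega$,
  \begin{equation*}
    |(\rho + \delta) \omega - \xi| \leq \rho + (\nu - \omega) \cdot \xi + \frac{|\xi|^2}{2 \rho} \leq \rho + C + C r^2 (1 - \nu \cdot \omega),
  \end{equation*}
  where we used $|\nu - \omega|^2 = 2 (1 - \nu \cdot \omega)$.  So, for $X = x' + (\rho + \delta) \omega$, there is an $a \in x - x' + \overline B_\rho \subseteq P$ such that $X + a$ is within distance $C + C r^2 (1 - \nu \cdot \omega)$ of $x + \xi$.  Now use \eref{translates2}, \eref{size}, the Lipschitz bound on $U$, and its consequence $U(x + \xi) \leq Cr$.  We obtain a constant $C_2$ such that
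  \begin{equation}
    \label{e.outersphere}
    w(x' + (\rho + \delta) \omega) \leq M + C_2 r^2 (1 - \nu \cdot \omega), \quad \mbox{where } M = U(x + \xi) + C_2 \leq C r.
  \end{equation}

  On the annulus $\{ x' + (\rho + t) \omega : 0 \leq t \leq \delta, \ |\omega| = 1 \}$, define
  \begin{equation*}
    \Psi = \frac{M t}{\delta} + C_2 r^2 (1 - \nu \cdot \omega) + \kappa t (\delta - t), \quad \mbox{where } \kappa = \frac{d-1}{\rho} \Big( \frac M\delta + C_2 \Big).
  \end{equation*}
  Since $\rho = r^2 \geq (d-1) \delta$, polar coordinates give
  \begin{equation*}
    L \Psi \leq \frac{(d-1) M}{\delta \rho} + \frac{(d-1) C_2 r^2}{\rho^2} - \kappa \Big( 2 - \frac{(d-1) \delta}{\rho} \Big) \leq 0.
  \end{equation*}
  The function $w$ is subharmonic in the annulus.  It vanishes on the inner sphere and satisfies \eref{outersphere} on the outer sphere, so $w \leq \Psi$.  Thus $\varphi(y + t \nu) \leq M t / \delta + \kappa t \delta$ for small $t > 0$, and $|p| \leq M / \delta + \kappa \delta$.  It follows that
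  \begin{equation*}
    p \cdot \xi = |p| \delta \leq M + (d-1) \frac{M \delta + C_2 \delta^2}{\rho} \leq M + C,
  \end{equation*}
  which is \eref{planebelow}.

  Step 4.  Taking $\xi = \pm e_j$ in \eref{planebelow} shows $|p| \leq C$.  By \eref{planebelow} and \eref{barriers}, the function $F(z) = v_p(z) - U(x + z)$ is at most $C$ on $\Z^d \cap \overline B_{r+1}$.  It is non-positive when $\nu \cdot z \leq 0$.  By \eref{positive} and \lref{lattice}, it is harmonic on the set $D$ of \lref{halfball}.  We conclude that
  \begin{equation*}
    H(p) \leq \Delta U(x) + C/r \leq \lambda + C/r. \qedhere
  \end{equation*}
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of \tref{general}]
  Take the constants in \lref{down} and \lref{up} for a compact interval that contains $I$ in its interior, and let $\ep = C/r$.  By \lref{down} with threshold $\lambda - \ep$, there is a lattice $\lambda$-supersolution that lies below $h u_{\lambda - \ep}(\cdot/h) + C$ and vanishes where $u_{\lambda - \ep}(\cdot/h)$ does.  It lies above $u_{h,\lambda}$ by minimality.  This gives the upper bound and the second inclusion in $(i)$.  The lower bound and the first inclusion follow in the same way from \lref{up} and the minimality of $u_{\lambda + \ep}$.

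  For $(ii)$, note that $u_\lambda$ is non-increasing in $\lambda$.  By \lref{continuum}, the one-sided limits $u_{\lambda+} \leq u_\lambda \leq u_{\lambda-}$ exist in the uniform norm.  They coincide exactly when $\lambda$ is outside the countable set $E$ of discontinuities of the monotone function $\lambda \mapsto \int e^{-|x|} u_\lambda \,dx$.  For $\lambda \notin E$, convergence now follows from $(i)$.  For $\lambda \in E$, part $(i)$ shows that the choices $\lambda_h = \lambda \pm 2 \ep$ produce the distinct limits $u_{\lambda \pm}$.
\end{proof}

\begin{proof}[Proof of \tref{star}]
  Let $\mu > 0$ and $0 < t \leq 1$.  The function $x \mapsto u_\mu(tx)$ equals $1$ on $\overline W$ and is superharmonic where it is positive.  By the homogeneity of $H$, it is a $t\mu$-supersolution.  Therefore
  \begin{equation*}
    u_\mu(x) \leq u_{t\mu}(x) \leq u_\mu(tx).
  \end{equation*}
  In particular $\Omega$ is star-shaped.  Taking $\mu = \lambda$ and $\mu = \lambda + \ep$, we also get
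  \begin{equation*}
    u_{\lambda - \ep}(x) \leq u_\lambda((1 - \ep/\lambda) x) \quad \mbox{and} \quad u_\lambda((1 + \ep/\lambda) x) \leq u_{\lambda + \ep}(x).
  \end{equation*}
  Since $u_\lambda$ is Lipschitz with compact support, both conclusions follow from \tref{general}$(i)$ after enlarging $C$.
\end{proof}

\section{Rational Facets}
\label{s.facets}

As in \cite[Section 3.5]{FS}, we combine (H1) with a blow-up.  In place of convexity, we select a point of the supporting hyperplane where the slope is largest and then study the distance to the zero set.

\begin{proof}[Proof of \tref{facets}]
  Write $u = u_\lambda$ and $\nu = p/|p|$.  Translate so that $\min_{\overline \Omega} \nu \cdot x = 0$, and let $t_0 = \min_{\overline W} \nu \cdot x > 0$.

  Step 1.  Let $M(t) = \max_{\nu \cdot x = t} u$.  In the slab $\{ 0 < \nu \cdot x < t_0 \}$ the function $u$ is subharmonic with bounded support, and it vanishes on the lower face.  By the maximum principle, $M(t)/t$ is non-decreasing on $(0,t_0)$.  We claim that
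  \begin{equation}
    \label{e.steep}
    s = \lim_{t \to 0+} M(t)/t \geq \lambda / H(\nu).
  \end{equation}
  Otherwise there are $0 < \delta < t < t_0$ such that $\ell(x) = \lambda H(\nu)^{-1} (\nu \cdot x - \delta)^+$ is strictly larger than $u$ on $\{ \nu \cdot x = t \}$.  Replacing $u$ by $\min \{ u, \ell \}$ in $\{ \nu \cdot x < t \}$ then gives a $\lambda$-supersolution that vanishes on $\{ \nu \cdot x \leq \delta \}$.  This contradicts the minimality of $u$.

  Choose points $x_k$ with $\nu \cdot x_k \to 0+$ and $u(x_k) \geq s \, \nu \cdot x_k$.  After passing to a subsequence and translating along the hyperplane, we may assume $x_k \to 0$.

  Step 2.  We show that
  \begin{equation}
    \label{e.expansion}
    u(x) = s (\nu \cdot x)^+ + o(|x|) \quad \mbox{as } x \to 0.
  \end{equation}
  Let $u^0$ be a locally uniform limit of $u^\sigma = \sigma^{-1} u(\sigma \, \cdot)$ along a sequence $\sigma \to 0$.  Then $u^0$ is subharmonic and $0 \leq u^0 \leq s (\nu \cdot x)^+$.  Suppose $u^0 \neq s (\nu \cdot x)^+$.  By the strong maximum principle and the Hopf lemma, there is an $\eta > 0$ with $u^0 \leq (s - 2 \eta) \nu \cdot x$ in $B_1^+ = B_1 \cap \{ \nu \cdot x > 0 \}$.  Along the sequence, $u^\sigma - (s - 2 \eta) \nu \cdot x$ is subharmonic in $B_1^+$, vanishes on the flat boundary, and is at most $o(1)$.  So it is eventually at most $\eta \, \nu \cdot x$ in $B_{1/2}^+$.  This contradicts the choice of the $x_k$.  Since $u$ is Lipschitz, \eref{expansion} follows by compactness.

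  Step 3.  Let $f = \dist(\cdot, \{ u = 0 \})$ and $\Gamma = \{ x : |x| < 2 \nu \cdot x \}$.  For small $x \in \Gamma$ we have $0 < f(x) \leq \nu \cdot x$ by \eref{expansion}.  Let $y \in \partial \Omega$ be any zero of $u$ nearest to $x$, and let $n = (x - y)/f(x)$.  As $x \to 0$ in $\Gamma$, \eref{expansion} gives $0 \leq \nu \cdot y = o(|x|)$.  Hence $f(x) = (1 - o(1)) \nu \cdot x$ and $n \to \nu$.  For fixed $\theta \in (0,1)$, \eref{expansion} and \lref{innerball} give
  \begin{equation*}
    (s + o(1)) \theta f(x) = u(y + \theta f(x) n) \leq \frac{\lambda \theta f(x)}{H(n)} (1 - \theta)^{-d/2}.
  \end{equation*}
  Sending $x \to 0$ and then $\theta \to 0$, and using \eref{steep}, we find $\limsup H(n) \leq \lambda / s \leq H(\nu)$.  By (H1), there is a $\delta > 0$ such that $n = \nu$ for all $x \in \Gamma \cap B_\delta$.

  Thus $\nabla f = \nu$ almost everywhere in the convex set $\Gamma \cap B_\delta$.  Since $f(0) = 0$, we have $f(x) = \nu \cdot x$ there.  The points $y = x - (\nu \cdot x) \nu$ belong to $\partial \Omega$, and they cover a neighborhood of the origin in $\{ \nu \cdot x = 0 \}$.
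\end{proof}

\section{Failure of Strict Comparison}
\label{s.failure}

\subsection{Local solutions}

Let $\lambda = 1$ and let $G$ be open.  Following \cite{FS}, one function \emph{touches} another from above in a set if it is at least as large there and the contact set is non-empty and compact.  Consider non-negative continuous functions on $G$ that are harmonic where they are positive.  Such a function is a \emph{supersolution in $G$} if it satisfies \eref{slope}.  Such a function $v$ is a \emph{subsolution in $G$} if, whenever $G' \subseteq G$ is open and $\varphi \in C^\infty(G')$ touches $v$ from above in $G' \cap \overline{\{ v > 0 \}}$, some contact point $x$ satisfies
\begin{equation}
  \label{e.sub}
  L \varphi(x) \geq 0, \qquad \mbox{or} \qquad \varphi(x) = 0 \ \mbox{ and } \ \limsup_{y \to x} H(\nabla \varphi(y)) \geq 1.
\end{equation}
This is the strongest of the three subsolution conditions in \cite{FS}.  In particular, it implies the modified condition under which strict comparison is proved for $d = 2$.  Inner and outer regularity of a positivity set mean that it has inner, respectively outer, tangent balls of a uniform radius along its free boundary.

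\subsection{A pinwheel}

In our example, the free boundary of $v$ is a plane with four small dimples.  The zero set of $u$ touches this plane along four ridges parallel to the coordinate axes.  Each ridge begins in the side of another and leaves $G$ through a dimple.  A smooth test function cannot imitate this, because its ridges have to continue in both directions.

\begin{proof}[Proof of \tref{failure}]
  Step 1.  We fix the parameters.  With $m_1 < m_0$ as in (H2), choose
  \begin{equation*}
    m_0^{-1} < s < m_1^{-1}, \qquad s m_1 < \tau < 1, \qquad s^{-1} < m < m_0.
  \end{equation*}
  Take $\mathcal F$ from (H3) and let $\mathcal F_0 = \{ \xi \in \mathcal F : \xi_3 = 0 \} \cup \{ e_1 \}$, which we also regard as a subset of $\Z^2$.  Choose an open ball around $s e_3$ on which $p_3 > 0$, $m |p| > 1$, and $p \cdot \xi \neq 0$ for all $\xi \in \mathcal F \setminus \mathcal F_0$.  Let $N$ be the open set of all $tp$ with $t \geq 1$ and $p$ in this ball.  Then
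  \begin{equation}
    \label{e.lines}
    p \in N \mbox{ and } H(p) < 1 \quad \mbox{imply} \quad p \cdot \xi = 0 \mbox{ for some } \xi \in \mathcal F_0.
  \end{equation}

  Write $x = (x',x_3)$.  Let $T \subseteq \R^2$ be the union of the ray $\{ (t,1) : t \geq -1 \}$ and its three rotations by multiples of $\pi/2$ about the origin.  Every point of $T$ is in the relative interior of one of the four rays.  Hence, if $y$ is a point of $T$ nearest to $x'$, then $x' - y$ is parallel to a coordinate axis.

  The set $T$ meets the circle $\{ |x'| = 3 \}$ at $a_1 = (\sqrt 8, 1)$ and its rotations $a_2, a_3, a_4$.  The line through any two of these points has irrational slope.  So there is a $\delta \in (0,1)$ such that no line parallel to an element of $\mathcal F_0$ meets two of the discs $\{ |x' - a_i| \leq \delta \}$.  Let $\psi(x') = \sum_i \zeta(|x' - a_i|)$, where $\zeta$ is smooth and non-increasing, equals $1$ near $0$, and vanishes on $[\delta,\infty)$.  Then, for every $x' \in \R^2$ and $\xi \in \mathcal F_0$,
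  \begin{equation}
    \label{e.halfline}
    \psi \leq \psi(x') \quad \mbox{on at least one of the half-lines } x' \pm [0,\infty) \xi.
  \end{equation}

  Step 2.  We define the functions.  For small $\ep > 0$, let
  \begin{equation*}
    b(x) = x_3 + \ep \min \{ 1, \dist(x', T)^2 \}.
  \end{equation*}
  The set $\{ b \leq 0 \}$ is the union of a half-space and a family of congruent solid paraboloids, so $\{ b > 0 \}$ is outer regular.  Let $v$ and $w$ be the bounded harmonic functions in $\{ \ep \psi(x') < x_3 < 1 \}$ and $\{ b > 0, \ x_3 < 1 \}$, respectively, that equal $s$ on the upper boundary and $0$ on the lower boundary.  Extend both by zero below, and set
  \begin{equation*}
    u = w / \tau \quad \mbox{and} \quad G = \{ |x'| < 3, \ |x_3| < 1/2 \}.
  \end{equation*}
  Since $\psi$ is smooth with compact support, $\{ v > 0 \}$ is inner regular.  It is a proper subset of $\{ w > 0 \}$, so the strong maximum principle gives $w > v$ in $G \cap \{ v > 0 \}$.  The contact set of $\tau u$ and $v$ in $G \cap \overline{\{ v > 0 \}}$ is therefore
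  \begin{equation*}
    \{ (x', 0) : x' \in T, \ |x'| < 3, \ \psi(x') = 0 \}.
  \end{equation*}
  This set contains $(0,1,0)$, and it is compact because $\psi(a_i) > 0$.

  Step 3.  We show that $u$ is a supersolution.  At every point $x$, the function $b$ is touched from above by a smooth function $\beta$ of the form $z \mapsto z_3 + \ep$ or $z \mapsto z_3 + \ep |z' - y|^2$, where $y \in T$ is nearest to $x'$ and $|x' - y| \leq 1$.  In both cases $L \beta \leq 4 \ep$ and $|\nabla \beta| \geq 1$.  Moreover, $\nabla \beta(x)$ has a vanishing coordinate and length at most $1 + 2\ep$.

  Let $\Theta(t) = t + 3 \ep t (2 - t)$, which is increasing on $[0,2]$.  For $\ep \leq 1/12$ we have $L [\Theta(\beta)] \leq 4 \ep (1 + 6 \ep) - 6 \ep \leq 0$ where $0 < \beta < 2$.  So $\Theta(b)$ satisfies the local mean value inequality and is superharmonic in $\{ b > 0, \ x_3 < 1 \}$.  Since $\Theta(b) \geq 1$ on $\{ x_3 = 1 \}$, we obtain $w \leq s \Theta(b^+) \leq s (1 + 6 \ep) b^+$.

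  If $\varphi$ touches $u$ from below at a zero $x$, it follows that $\nabla \varphi(x) = t \nabla \beta(x)$ with $0 \leq t \leq s (1 + 6 \ep)/\tau$.  By (H2),
  \begin{equation*}
    H(\nabla \varphi(x)) \leq \tau^{-1} s m_1 (1 + 6 \ep)(1 + 2 \ep) \leq 1
  \end{equation*}
  when $\ep$ is small.

  Step 4.  We show that $v$ is a subsolution.  The maximum principle and boundary Schauder estimates, applied to $v - s x_3$, give $\nabla v = s e_3 + O(\ep)$ up to the free boundary.  For small $\ep$ we thus have $\nabla v \in N$ there.

  Suppose $\varphi$ touches $v$ from above with compact contact set $X$, and \eref{sub} fails at every point of $X$.  Then $X$ lies in the graph $\{ x_3 = \ep \psi(x') \}$, and on $X$ we have $\nabla \varphi = t \nabla v$ with $t \geq 1$.  By the failure of \eref{sub} and the lower semicontinuity of $H$, there is a neighborhood of $X$ on which $\nabla \varphi \in N$ and $H(\nabla \varphi) < 1$.  Near $X$, the implicit function theorem expresses $\{ \varphi = 0 \}$ as the graph of a smooth function $g$ over a bounded open neighborhood $O \subseteq \R^2$ of the projection $X'$ of $X$.  We have $g \leq \ep \psi$ in $O$, with equality exactly on $X'$.  By \eref{lines}, $\nabla g$ takes values in the finite union of lines $\bigcup_{\xi \in \mathcal F_0} \xi^\perp$.

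  We claim that, after possibly shrinking $O$, there are $x' \in X'$ and $\xi \in \mathcal F_0$ such that $g$ is constant on the component $\ell$ of $O \cap (x' + \R \xi)$ containing $x'$.  This is clear if $\nabla g = 0$ near $X'$.  Otherwise there are $x'_k \to x' \in X'$ and a fixed $\xi \in \mathcal F_0$ with $\nabla g(x'_k) \in \xi^\perp \setminus \{ 0 \}$.  Distinct lines in our finite union meet only at the origin.  So, near any point where $\nabla g \in \xi^\perp \setminus \{ 0 \}$, the gradient stays in $\xi^\perp$ and $g$ is invariant under small translations in the direction $\xi$.  Let $\ell_k$ be the component of $O \cap (x'_k + \R \xi)$ containing $x'_k$.  The subset of $\ell_k$ where $\nabla g = \nabla g(x'_k)$ is then both open and closed in $\ell_k$, so $g$ is constant on $\ell_k$.  Every compact segment of $\ell$ is a limit of segments of $\ell_k$, and the claim follows.

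  By \eref{halfline}, on one of the two halves of $\ell$ we have $\ep \psi \leq \ep \psi(x') = g \leq \ep \psi$.  This half is contained in $X'$ and extends to $\partial O$, which is impossible because $X'$ is a compact subset of $O$.
\end{proof}

\end{document}
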